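# Exact large-deviation asymptotics of the largest biconnected component of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle for the size of the largest biconnected component of Erdős–Rényi graphs at every connectivity $c>0$, with an explicit rate function. This principle was previously supported only by simulations. We also obtain the probability of a given linear size up to a factor $1+o(1)$, for all but countably many relative sizes. For $c>1$ the rate function has infinitely many kinks, at which the number of macroscopic biconnected components changes. The largest bi-edge-connected component and the largest component of the 2-core have the same rate function, and their probabilities differ only by constants and powers of the graph size. For Barabási–Albert graphs, in contrast, we show that the lower tails of the 2-core and the biconnected component differ exponentially.

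## 1 Introduction

A network tolerates the failure of a single node where its nodes are joined by two independent paths. The size of the largest biconnected component is therefore a basic measure of robustness. For random graphs its typical value is known [1], and its behavior near the percolation threshold has been studied [2,3].

More is known about the connected components of Erdős–Rényi (ER) graphs. O'Connell [4] found the rate function of the largest one, including a lower tail with several macroscopic components. Biskup, Chayes and Smith [5] computed related rates, among them the rate for having no cycle. Large deviation principles also exist for all component sizes jointly [6] and for local neighborhoods [7]. These do not determine the size of a biconnected component, which one additional edge can change macroscopically. For the 2-core, Pittel and Wormald [8] proved Gaussian fluctuations, and Hartmann [9] sampled the tails.

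The closest work is that of Schawe and Hartmann [10], continued in [11]. Their simulations suggested a large deviation principle for the largest biconnected component. They also observed that its distribution separates from that of the 2-core at small sizes, both for ER graphs and, more strongly, for Barabási–Albert (BA) graphs. To our knowledge, neither a proof of the principle nor a formula for the rate function has been given.

Here we provide both for ER graphs, and we determine the subexponential prefactors as well. The prefactors distinguish the different types of components. For BA graphs we prove that the difference is already present on the exponential scale.

Section 2.1 contains the definitions and the enumeration results we use. Section 2.2 derives the joint distribution of all large components. The theorems are stated and proved in Section 3, and Section 4 gives a summary.

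## 2 Models and Methods

### 2.1 Biconnected Components of Random Graphs

All graphs are simple and labeled. We consider three types $\alpha$ of *pieces*, each with at least three nodes:

- $\alpha=\mathrm{bi}$: maximal 2-connected subgraphs, i.e., biconnected components;
- $\alpha=\mathrm{edge}$: maximal 2-edge-connected subgraphs;
- $\alpha=\mathrm{core}$: connected components of the 2-core, the maximal subgraph of minimum degree at least two.

For a graph on $N$ nodes, $L_\alpha$ is the number of nodes in the largest piece (zero if there is none), and $S_\alpha=L_\alpha/N$. Thus $S_{\rm bi}$ is the observable $S_2$ of [10]. The relative size of the largest connected component is $S$.

In the ER ensemble, edges occur independently with probability $p=c/N$, where $c>0$ is fixed. A graph with $m$ edges has probability
$$(1-p)^{\binom N2}y^m,\qquad y=\frac{c}{N-c}.$$

The BA ensemble with parameter $1+q$, $0<q<1$, grows from a triangle. Each new node chooses a neighbor with probability proportional to degree. With probability $q$ it then chooses a second neighbor among the other old nodes, again proportionally to degree.

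Define
$$f(\lambda)=e^\lambda-1-\lambda,\qquad \tau(\lambda)=\frac{\lambda}{e^\lambda-1}=1-\frac{f(\lambda)}{f'(\lambda)}.$$
The function $\tau$ decreases from 1 to 0 on $(0,\infty)$. It satisfies $\tau''>0$, because $\tau+\lambda/2=(\lambda/2)\coth(\lambda/2)$. Set
$$\chi_{\rm bi}(u)=\frac{u^2}{2(1-u)},\qquad \chi_{\rm edge}(u)=\frac{u^3}{2(1-u)},\qquad \chi_{\rm core}(u)=0.$$

Let $b_\alpha(j,m)$ count the graphs with $j$ nodes and $m$ edges that consist of a single piece. Suppose $j\to\infty$ while $\mu=2m/j$ stays in a compact subset of $(2,\infty)$. Determine $\lambda$ by $\mu=\lambda/(1-\tau)$, and put $v=\lambda\,d\mu/d\lambda=\mu(1+\lambda+\tau-\mu)$. Then
$$b_\alpha(j,m)\sim(2m-1)!!\,\frac{f(\lambda)^j}{\lambda^{2m}}\sqrt{\frac{1-\tau}{2\pi jv}}\;
e^{-\lambda/2-\lambda^2/4-\lambda\tau/2-\lambda\chi_\alpha(\tau)}.\tag{1}$$
For the first two types this is due to Kemkes, Sato and Wormald [12, Theorem 1 and final section]. For connected 2-cores it is due to Pittel and Wormald [8,13].

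We also use the exponential generating functions of rooted trees, unrooted trees and connected unicyclic graphs [14]:
$$T=we^T,\qquad U=T-\frac{T^2}{2},\qquad V=\sum_{j\ge3}\frac{T^j}{2j}.$$
They converge for $|w|<1/e$. With $D=w\,d/dw$ we have $DU=T$ and $DT=T/(1-T)$.

### 2.2 Counting

We build a graph outward from its large pieces, in the spirit of [8]. Two functions govern the exponential weights.

The first belongs to a piece of relative size $x>0$. Let $\lambda=\lambda(x)$ solve $\lambda(1-\tau(\lambda))=cx$, and define
$$g(x)=\max_{u>0}\Big[x\ln\frac{ef(u)}{cx}-\frac{u^2}{2c}\Big]=x(1-\ln\tau)-\frac{\lambda^2}{2c},\qquad g(0)=0.\tag{2}$$
Then $g'=-\ln\tau$ and $g''>0$. Near zero, $\lambda$ is analytic in $\sqrt x$ and $\lambda\sim\sqrt{2cx}$. Hence, as $x\to0$,
$$g(x)\sim\gamma x^{3/2},\qquad g'(x)\sim\tfrac32\gamma\sqrt x,\qquad g''(x)\to\infty,\qquad \gamma=\frac{\sqrt{2c}}3.\tag{3}$$

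The second function depends on the total relative size $s$ of the large pieces. Put
$$B_t(s)=\frac c2+1-\ln c+(1-s)\ln t-t-\frac{t-t^2/2}{c},\qquad B(s)=\sup_{0<t<1}B_t(s).\tag{4}$$
Since $t\,\partial_tB_t=(1-t)(1-t/c)-s$, the supremum for $0<s<1$ is attained at
$$t(s)=\tfrac12\Big(1+c-\sqrt{(c-1)^2+4cs}\Big).\tag{5}$$
The function $B$ is continuous on $[0,1]$. In the interior,
$$B'=-\ln t>0,\qquad B''=\frac{c}{t(1+c-2t)}>0,$$
and $B'(s)\to\infty$ as $s\to1$. Moreover $B(0)=0$ for $c\le1$, and $B(0)=c/2-1/(2c)-\ln c$ for $c>1$.

The prefactors will involve
$$E_\alpha(z,u)=\tfrac32z-\tfrac14z^2-\tfrac12zu+z\chi_\alpha(u),$$
$$h_\alpha(x)=\sqrt{\frac{(1-\tau)\lambda'(x)}{2\pi\lambda}}\;e^{-E_\alpha(\lambda,\tau)},\qquad
a_\alpha(s)=\sqrt{(1-t)B''(s)}\;e^{E_\alpha(c-t,\,t)},\tag{6}$$
where $\lambda=\lambda(x)$, $\tau=\tau(\lambda)$ and $t=t(s)$.

We first estimate the weight of one piece,
$$W_\alpha(j)=\frac1{j!}\sum_m b_\alpha(j,m)\,y^{m-j}.$$

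**Lemma 1.** *Let $x=j/N$. Uniformly for $3\le j\le N$ we have $W_\alpha(j)=O(e^{Ng(x)})$. For fixed $\varepsilon>0$, uniformly for $\varepsilon\le x\le1$,*
$$W_\alpha(j)\sim h_\alpha(x)N^{-1/2}e^{Ng(x)}.$$

*Proof.* All degrees in a piece are at least two. Pairing half-edges therefore gives
$$b_\alpha(j,m)\le(2m-1)!!\,[u^{2m}]f(u)^j.\tag{7}$$
(See [15] for exact formulas of this kind.) Thus $\sum_m b_\alpha(j,m)y^m\le\mathbb E f(\sqrt y\,\zeta)^j$, where $\zeta$ is standard normal.

For $u>0$ we have $0\le f(-u)\le f(u)$. Also, $\ln f$ is concave there, since $f'/f=1/(1-\tau)$. So $f(u)^je^{-u^2/2y}$ is bounded on $u>0$ by its maximum times $e^{-(u-u_0)^2/2y}$, where $u_0$ is the maximizer. It follows that
$$\mathbb E f(\sqrt y\,\zeta)^j\le2\max_{u>0}f(u)^je^{-u^2/2y}.$$
With $j!\ge(j/e)^j$ and $N'=N-c$, this gives $W_\alpha(j)\le2e^{N'g(j/N')}$. The exponent is $Ng(x)+O(1)$, which proves the first claim.

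For the second claim, use $(2m-1)!!\sim\sqrt2(2m/e)^m$. The exponential part of $b_\alpha(j,m)(c/N)^m$ in (1) is $e^{\Psi(m)}$, with
$$\Psi(m)=m\ln\frac{2cm}{eN}+\min_{u>0}\,[\,j\ln f(u)-2m\ln u\,].$$
In terms of the parameter $\lambda$ of (1), $\Psi'(m)=\ln[cx/(\lambda(1-\tau))]$. Hence $\Psi$ is strictly concave. Its maximum has $\lambda=\lambda(x)$ and $m=N\lambda^2/2c$. At this point, using $cx=\lambda^2/\mu$,
$$-\Psi''=\frac2{jv}\Big(2-\frac v\mu\Big)=\frac{2}{jv}\,\frac{\lambda}{x\lambda'(x)}.$$

By (7), each term $b_\alpha(j,m)y^m$ is at most $e^{\Psi(m)+O(1+m/N)}$. Values of $m$ at linear distance from the maximum are therefore negligible. Near the maximum we apply (1) and Laplace's method, with
$$y^m\sim(c/N)^me^{\lambda^2/2},\qquad \frac{y^{-j}}{j!}\sim\Big(\frac e{cx}\Big)^j\frac{e^{-cx}}{\sqrt{2\pi j}}.$$
The factors combine to $h_\alpha(x)N^{-1/2}e^{Ng(x)}$. ∎

Call a piece *large* if it has more than $\varepsilon N$ nodes. Give a graph with $n$ nodes and $m$ edges the weight $y^{m-n}w^n/n!$. Let $C(w)$ be the total weight of the connected graphs without a large piece of type $\alpha$. The next lemma shows that only trees and unicyclic graphs matter in $C$.

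**Lemma 2.** *Fix $w_1<1/e$. For every sufficiently small $\varepsilon>0$,*
$$C=U/y+V+o(1)$$
*uniformly on $|w|\le w_1$. The relation may be differentiated any fixed number of times.*

*Proof.* The series $C-U/y$ has nonnegative coefficients. Each tends to the corresponding coefficient of $V$ as $N\to\infty$. It therefore suffices to bound this series uniformly in $N$ at some $w_2\in(w_1,1/e)$. The class of graphs is largest for $\alpha=\mathrm{bi}$, so we treat that type.

Put $\theta=yDC$. The classical decomposition of a rooted connected graph into bridges and biconnected components [16] gives
$$\theta=w\exp\big(\theta+yH'(\theta)\big),\qquad H(\theta)=\sum_{3\le j\le\varepsilon N}W_{\rm bi}(j)\,\theta^j.\tag{8}$$
Choose $\theta_0\in(T(w_2),1)$. By (3), $\theta_0e^{g(\varepsilon)/\varepsilon}<1$ for small $\varepsilon$. Lemma 1 and the convexity of $g$ then give $H'(\theta_0)\le A$, with $A$ independent of $N$.

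For large $N$, the number $\bar\theta=T(w_2e^{yA})$ is below $\theta_0$. At $w=w_2$, the right side of (8) thus maps $[0,\bar\theta]$ into itself. Its iterates, started from zero, increase coefficientwise to $\theta$. Hence $\theta(w_2)\le\bar\theta=T(w_2)+O(y)$. At $w_2$ we conclude that
$$0\le C-U/y\le D(C-U/y)=(\theta-T)/y=O(1).\qquad∎$$

Let $Z_\alpha(j_1,\dots,j_K)$ be the expected number of ways to list *all* large pieces of the ER graph so that their sizes are $j_1,\dots,j_K$. For $K=0$ it equals $P(L_\alpha\le\varepsilon N)$. For $L>\varepsilon N$,
$$P(L_\alpha=L)=\sum_{K\ge1}\frac1{K!}\sum_{\max_i j_i=L}Z_\alpha(j_1,\dots,j_K).\tag{9}$$
Write $x_i=j_i/N$ and $s=\sum_ix_i$. Since $\sum_i(j_i-1)<N$, the number $K$ is bounded and $s\le1+O(1/N)$. In particular, (9) has polynomially many terms.

For $K\ge1$ and $t=t(s)$, define
$$\Lambda_{\rm core}=1,\qquad \Lambda_{\rm edge}=\Big(\frac{cN}{1-t}\Big)^{K-1}s^{K-2}\prod_ix_i,\qquad \Lambda_{\rm bi}=t^{1-K}\Lambda_{\rm edge}.\tag{10}$$

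**Proposition 3.** *Fix $\eta\in(0,1/2)$, and then a sufficiently small $\varepsilon>0$. Uniformly in the sizes and in $t\in[\eta,1-\eta]$,*
$$Z_\alpha\le N^{O(1)}\exp\Big(-N\Big[B_t(s)-\sum_ig(x_i)\Big]\Big).\tag{11}$$
*If $K\ge1$ and $t(s)\in[\eta,1-\eta]$, then uniformly*
$$Z_\alpha\sim a_\alpha(s)\,\Lambda_\alpha\prod_{i=1}^K\frac{h_\alpha(x_i)}{\sqrt N}\;\exp\Big(-N\Big[B(s)-\sum_ig(x_i)\Big]\Big).\tag{12}$$

*Proof.* We first establish an exact identity,
$$Z_\alpha=(1-p)^{\binom N2}N!\,y^N\prod_iW_\alpha(j_i)\;[w^N]\,e^{C}\,\nu_\alpha^{\,sN}\,Y_\alpha.\tag{13}$$
Here $e^C$ counts the connected components without a large piece. The series $\nu_\alpha/y$ counts a node of a large piece together with what hangs from it. The factor $Y_\alpha$ counts the connections between large pieces.

For $\alpha=\mathrm{core}$, different pieces lie in different connected components, and every node of a piece carries a rooted tree. Thus $\nu_{\rm core}=T$ and $Y_{\rm core}=1$.

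For the other types, the connections form a *hyperforest* $\mathcal H$ on $\{1,\dots,K\}$. This is a family of subsets of size at least two whose incidence graph has no cycle. Indeed, a cycle of connections would contradict the maximality of the pieces, whereas acyclic gluing preserves them. Let $d_i$ be the number of sets in $\mathcal H$ that contain $i$, and again put $\theta=yDC$.

For $\alpha=\mathrm{bi}$, delete the edges of the large pieces. Each remaining component meets each large piece in at most one node. A component meeting $d$ pieces has $d$ marked nodes, which may coincide, so its generating function is $D^dC$. With $(j)_d$ the falling factorial,
$$\nu_{\rm bi}=\theta,\qquad Y_{\rm bi}=\sum_{\mathcal H}\prod_i(j_i)_{d_i}\prod_{I\in\mathcal H}\frac{D^{|I|}C}{(DC)^{|I|}}.$$

For $\alpha=\mathrm{edge}$, delete the nodes of the large pieces. Each remaining component is joined to each large piece by at most one bridge. Two large pieces can also be joined directly by a bridge. Hence
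$$\nu_{\rm edge}=we^\theta,\qquad Y_{\rm edge}=\sum_{\mathcal H}\prod_ij_i^{d_i}\prod_{I\in\mathcal H}\big(y^{|I|}D^{|I|}C+y\mathbf 1_{|I|=2}\big).$$
These decompositions are reversible, which proves (13).

Now work on the circle $|w|=te^{-t}$, with $t\in[\eta,1-\eta]$. There $T\ne0$, and Lemma 2 gives
$$e^C=e^{NU/c-U+V+o(1)},\qquad \nu_\alpha^{\,sN}=T^{sN}\exp\Big(\frac{cs\,\chi_\alpha(T)}{1-T}+o(1)\Big).$$
The factor for a set $I$ is $O(N^{1-|I|})$, and $\sum_id_i=\sum_I|I|$. A hyperforest therefore contributes $O(N^{|\mathcal H|})$. The largest order, $N^{K-1}$, is attained exactly by ordinary spanning trees.

Each edge of such a tree has asymptotic weight $y/[T(1-T)]$ for type bi, and $y/(1-T)$ for type edge. Cayley's formula
$$\sum_{\rm trees}\prod_ix_i^{d_i}=s^{K-2}\prod_ix_i$$
shows that $Y_\alpha$ is asymptotic to (10), with $T$ in place of $t$. Finally, Stirling's formula gives
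$$(1-p)^{\binom N2}N!\,y^N\sim\sqrt{2\pi N}\,e^{N(\ln c-1-c/2)}\,e^{3c/2-c^2/4}.$$

The series in (13) has nonnegative coefficients. Bounding its $N$th coefficient by $w^{-N}$ times its value at $w=te^{-t}$, and using Lemma 1, proves (11).

For (12), apply Cauchy's formula with $t=t(s)$. The saddle point equation $s/(1-t)+t/c=1$ holds by (5). At the saddle,
$$D^2(s\ln T+U/c)=\frac1{(1-t)^2B''(s)}.$$
Since $U=w+\cdots$ and $T$ have nonnegative coefficients, $|T^{sN}e^{NU/c}|$ at angle $\varphi$ is at most $e^{-N|w|(1-\cos\varphi)/c}$ times its value at angle zero. Laplace's method thus applies uniformly. The constant factor it produces is
$$e^{3c/2-c^2/4}\,(1-t)\sqrt{B''(s)}\;e^{-U+V+(c-t)\chi_\alpha(t)}=a_\alpha(s).$$
Here we used $cs/(1-t)=c-t$ and $e^V=(1-t)^{-1/2}e^{-t/2-t^2/4}$. Lemma 1 completes the proof. ∎

## 3 Results

Suppose that no piece exceeds the relative size $x$, and that the pieces have total relative size $s$. Write $s=kx+r$, with $k=\lfloor s/x\rfloor$. Since $g$ is strictly convex, moving mass from a smaller piece to a larger one increases $\sum_ig(x_i)$. Therefore
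$$\sum_ig(x_i)\le G_x(s):=kg(x)+g(r),\tag{14}$$
with equality exactly when at most one $x_i$ lies in $(0,x)$. We put $F_x(s)=B(s)-G_x(s)$.

**Theorem 1 (rate function).** *For ER graphs with any $c>0$, each of $S_{\rm bi}$, $S_{\rm edge}$ and $S_{\rm core}$ satisfies the large deviation principle on $[0,1]$ with speed $N$. All three have the continuous rate function*
$$\boxed{\;\Phi(x)=\min_{x\le s\le1}\Big\{B(s)-\Big\lfloor\frac sx\Big\rfloor g(x)-g\Big(s-x\Big\lfloor\frac sx\Big\rfloor\Big)\Big\},\qquad\Phi(0)=B(0).\;}\tag{15}$$
*If $L$ is an integer and $L/N\to x\in(0,1)$, then $P(L_\alpha=L)=e^{-N\Phi(x)+o(N)}$.*

*Proof.* The function $G_x(s)$ is jointly continuous for $x>0$, so $\Phi$ is continuous there. Continuity at zero follows from (3) and
$$B(0)-g(x)/x\le\Phi(x)\le B(x)-g(x).$$

Fix $\delta>0$. By Dini's theorem we can choose $\eta$ such that
$$\max_{\eta\le t\le1-\eta}B_t(s)\ge B(s)-\delta\qquad(0\le s\le1).\tag{16}$$
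Choose $\varepsilon$ small enough for Proposition 3, and such that $|\Phi-B(0)|\le\delta$ on $[0,\varepsilon]$.

For $L>\varepsilon N$, insert (11), (14) and (16) into (9). Replacing a value $s>1$ by 1 costs only a bounded factor. For $L\le\varepsilon N$, use (11) with $K=0$. For large $N$ we obtain, uniformly in $L$,
$$P(L_\alpha=L)\le e^{-N(\Phi(L/N)-3\delta)}.$$
This proves the local upper bound and the upper bound for closed sets.

Now let $L/N\to x\in(0,1)$, and let $s=kx+r$ minimize $F_x$. Then $s<1$, because $B'$ diverges at 1. Apply (12), with small $\eta$ and $\varepsilon$, to $k$ pieces of size $L$ and, if $r>0$, one piece of size $\lfloor rN\rfloor$. This gives the local lower bound. The lower bound for open sets follows by continuity of $\Phi$. ∎

Next we describe the shape of $\Phi$. For $c\le1$ set $x_*=0$. For $c>1$ let $t_*<1$ solve $t_*e^{-t_*}=ce^{-c}$, and set $x_*=(1-t_*)(1-t_*/c)$. This is the typical size found in [1].

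**Theorem 2 (shape).**

*(a) The only zero of $\Phi$ is $x_*$. If $c\le1$, then $s=x$ is the unique minimizer in (15) for every $x>0$, so $\Phi=B-g$. If $c>1$, this holds on an interval $[\bar x,1]$ with $\bar x<x_*$.*

*(b) If $c>1$, then as $x\to0$,*
$$\Phi(x)=\frac c2-\frac1{2c}-\ln c-\frac{c-1}9\,x+o(x).$$
*There is a decreasing sequence, defined for all large $k$, with*
$$\xi_k\sim\frac{2(c-1)^2}{9c\,k^2},$$
*such that $s=kx$ is the unique minimizer for $\xi_k<x<\xi_{k-1}$. The derivative $\Phi'$ jumps downward at every $\xi_k$.*

*(c) For every $c\ne1$, the function $\Phi$ is not convex.*

*Proof.* We use two observations. First,
$$F_x(s)\ge\psi_x(s):=B(s)-s\,g(x)/x,\tag{17}$$
with equality exactly at multiples of $x$. The function $\psi_x$ is strictly convex. Hence all minimizers of $F_x$ lie in one interval $[kx,(k+1)x]$, which contains the minimizer of $\psi_x$ on $[x,1]$.

Second, $B'(s)-g'(r)=\ln(\tau/t(s))$, where $\tau=\tau(\lambda(r))$. By the formula for $\partial_tB_t$, this has the sign of $s-(1-\tau)(1-\tau/c)$. Equivalently, it has the sign of
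$$c(s-r)-M(\lambda(r)),\qquad M(\lambda)=(1-\tau)(c-\lambda-\tau).\tag{18}$$

(a) Put $J=B-g$. By (18), $J'$ has the sign of $\lambda+\tau-c$. The function $\lambda+\tau=\tau e^\lambda$ increases from 1 to infinity. For $c\le1$, $J$ therefore increases from $J(0)=0$. For $c>1$, its unique minimum has $\tau=t=t_*$ and $\lambda=c-t_*$. Substitution in (2) and (4) gives $J(x_*)=0$.

Strict convexity of $g$ gives $F_x(s)\ge J(s)$, with equality only for $s=x$. So $x_*$ is the only zero of $\Phi$.

For positive $x\ge x_*$ we have $B'(x)\ge g'(x)>g(x)/x$. Thus $\psi_x$ increases on $[x,1]$, and $s=x$ is the unique minimizer. For $c>1$, the inequality $B'(x)>g(x)/x$ persists slightly below $x_*$.

(b) Here $B$ is analytic at zero, with $B'(0)=0$ and $\beta:=B''(0)=c/(c-1)$. By (3), the minimizer of $\psi_x$ satisfies $s_0\sim\gamma\sqrt x/\beta$. For small $x$, (3) also gives $F_x''=B''(s)-g''(r)<0$ inside the relevant interval. All minimizers are therefore multiples of $x$, and
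$$\Phi(x)=\min_k\psi_x(kx)=\psi_x(s_0)+O(x^2)=B(0)-\frac{\gamma^2}{2\beta}\,x+o(x).$$
The coefficient $\gamma^2/2\beta$ equals $(c-1)/9$.

The difference between branches $k+1$ and $k$ is
$$\Delta_k(x)=B((k+1)x)-B(kx)-g(x).$$
It is strictly increasing in $k$. As $k\to\infty$,
$$k^3\Delta_k(u/k^2)\to\beta u^2-\gamma u^{3/2},$$
locally uniformly for $u>0$ and together with the first derivative. The limit has a simple zero, with positive slope, at $u_0=\gamma^2/\beta^2=2(c-1)^2/9c$.

Thus, for large $k$, $\Delta_k$ has exactly one zero $\xi_k$ with $k^2\xi_k$ near $u_0$. It satisfies $k^2\xi_k\to u_0$ and $\Delta_k'(\xi_k)>0$. Monotonicity in $k$ gives $\xi_k<\xi_{k-1}$. Between these points $\Delta_{k-1}<0<\Delta_k$, so branch $k$ is the unique optimum. The jump of $\Phi'$ at $\xi_k$ is $-\Delta_k'(\xi_k)<0$.

(c) For $c>1$ this follows from (b). For $c<1$, $B''$ is bounded near zero, so $\Phi''=B''-g''\to-\infty$. ∎

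Part (c) matters for sampling with a Boltzmann weight in $L_{\rm bi}$, as in [10]. Such a sampler concentrates on the minimizers of $\Phi$ plus a linear function. For large $N$ it must therefore skip an interval of sizes whenever $c\neq1$.

We now turn to the prefactors. Call $x\in(0,1)$ *regular* if $F_x$ has a unique minimizer $s$ and, with $\rho=e^{B'(s)-g'(x)}$, one of the following holds:

- **(A)** $s=kx$, and either $k=1$ or $\rho<1$. In this case put $K=k$.
- **(B)** $s=kx+r$ with $0<r<x$, and $B''(s)>g''(r)$. In this case put $K=k+1$ and $x_K=r$.

In both cases put $x_1=\dots=x_k=x$. In case (B), $\rho<1$ automatically, since $B'(s)=g'(r)<g'(x)$. Define
$$\Gamma=\frac{1-\rho^k}{k!\,(1-\rho)^k}\times\begin{cases}1&\text{in case (A)},\\ \sqrt{2\pi/(B''(s)-g''(r))}&\text{in case (B)},\end{cases}$$
where the first factor is 1 for $k=1$.

**Theorem 3 (exact asymptotics).** *All but countably many $x\in(0,1)$ are regular. The regular points include all of $(0,1)$ if $c\le1$, and all of $[\bar x,1)$ if $c>1$. If $L/N\to x$ and $x$ is regular, then*
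$$\boxed{\;P(L_\alpha=L)\sim\Gamma\,\Lambda_\alpha\,a_\alpha(s)\prod_{i=1}^Kh_\alpha(x_i)\;N^{-k/2}\,e^{-N\Phi(L/N)}.\;}\tag{19}$$
*Conditionally on $L_\alpha=L$, the relative sizes of the $K+1$ largest pieces converge in probability to $x_1,\dots,x_K,0$. For $\alpha\in\{\mathrm{bi},\mathrm{edge}\}$, also*
$$S\to1-t(s)/c\quad\text{in probability}.\tag{20}$$

*Proof.* **Regularity.** The stated intervals are regular by Theorem 2(a). In general, (17) confines the minimizers to one interval $[kx,(k+1)x]$. There, by (18), $F_x'(kx+r)$ has the sign of $ckx-M(\lambda(r))$, and its zeros have the same multiplicities.

Both factors of $M$ have negative second derivative, and the first is positive. Hence $(\ln M)''<0$ on the interval where $M>0$. Also $M\to0$ as $\lambda\to0$. So $F_x'$ starts positive and changes sign at most twice, each time at a simple zero. Apart from $kx$, the interval thus contains at most one local minimizer. If this minimizer is interior, then $F_x''>0$ there.

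A minimizer at a multiple of $x$ other than $x$ itself has $\rho\le1$, by its left derivative. Consequently an irregular $x$ satisfies one of the following for some $k\ge1$:

1. $B'((k+1)x)=g'(x)$;
2. $B((k+1)x)-B(kx)=g(x)$;
3. $F_x(kx+r(x))=F_x(kx)$, where $kx+r(x)$ is the interior local minimizer.

The first two equations are analytic on $0<x<1/(k+1)$. Neither is an identity, since $B'$ diverges at 1. In the third, $r(x)$ is locally smooth, and the difference of the two sides has derivative $k[B'(kx+r)-B'(kx)]>0$. Each equation therefore has only isolated solutions.

**Localization.** Fix a regular $x$. Since $s=1$ is not a minimizer, $F_x$ exceeds $\Phi(x)$ by a positive amount near 1. Choose $\eta$ so small that $\eta<t(s)\le t(x)<1-\eta$, and that for total sizes at least $x$ the loss in (16) occurs only near 1 and is less than half of this amount. Then choose any sufficiently small $\varepsilon<\min_ix_i$.

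By the equality condition in (14), the only optimal size vectors are the permutations of $(x_1,\dots,x_K)$. Compactness and (11) show that the terms of (9) outside any fixed neighborhood of these vectors are exponentially negligible. Since $\varepsilon$ can be arbitrarily small, this also proves the statement on piece sizes.

The minimizer for $L/N$ has the same form as that for $x$. In case (B) this follows from the implicit function theorem. In case (A), a small remainder is excluded by $B'(s)>g'(0)=0$. For $k\ge2$, a nearly full remainder is excluded by $\rho<1$.

**Summation.** Apply (12) to the remaining terms. Write the sizes of the $k$ largest pieces as $L-i_1,\dots,L-i_k$, with $\min_l i_l=0$. For fixed $i_l$, the relative weight tends to $\rho^{i_1+\dots+i_k}$. For $k\ge2$, $B'-g'$ is bounded above by a negative constant in these coordinates throughout the neighborhood. The terms are thus dominated by a geometric series, and
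$$\frac1{k!}\sum_{\min i_l=0}\rho^{i_1+\dots+i_k}=\frac{1-\rho^k}{k!\,(1-\rho)^k}.$$

In case (B), the $K$ possible positions of the remainder turn $1/K!$ into $1/k!$. Summing over its size by Laplace's method gives the additional factor $\sqrt{2\pi N/(B''(s)-g''(r))}$. This proves (19).

**The connected component.** For types bi and edge, spanning trees dominate $Y_\alpha$. Hence all large pieces lie in one connected component with conditional probability tending to one.

Let $R$ be the number of nodes in components without a large piece. Inserting the weight $e^{zR}$ in (13) replaces $e^{C(w)}$ by $e^{C(we^z)}$. Fix a size vector in the neighborhood above, and let $w=te^{-t}$ be its saddle point. For small real $z$, the argument for (11), divided by (12), bounds the conditional expectation of $e^{zR}$ by
$$N^{O(1)}\exp\big(N[U(we^z)-U(w)]/c\big).$$
Since $DU(w)=t$, Chernoff's inequality gives $R/N\to t(s)/c$.

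Finally, marking one of these components with more than $\delta N$ nodes multiplies the generating function by the corresponding tail of $C$. By Lemma 2 this tail is $O(N(w/w_1)^{\delta N})$ for some $w_1>w$. Such a component is therefore exponentially unlikely, which proves (20). ∎

There is a useful check on the constants. At $x=x_*$ with $c>1$, we have $K=1$, $\tau=t$ and $\lambda=c-t$. The exponentials in (6) cancel, and direct differentiation gives $(1-t)^2B''\lambda'/\lambda=B''-g''$. For all three types, (19) thus reduces to a correctly normalized Gaussian local limit law, with prefactor $\sqrt{\Phi''(x_*)/2\pi N}$.

Dividing the three versions of (19) compares the types of components.

**Corollary 4.** *Let $L/N\to x$ with $x$ regular, and put $t=t(s)$, $\lambda_i=\lambda(x_i)$ and $\tau_i=\tau(\lambda_i)$. Then*
$$\frac{P(L_{\rm core}=L)}{P(L_{\rm bi}=L)}=\Theta(N^{1-K}),\qquad
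\frac{P(L_{\rm edge}=L)}{P(L_{\rm bi}=L)}\to t^{K-1}\exp\Big(\frac12\sum_{i=1}^K\lambda_i\tau_i^2-\frac{(c-t)t^2}2\Big).$$

For $c>1$ and $x\to0$, the proof of Theorem 2 gives $K\sim\gamma/(\beta\sqrt x)$ and $1-t\sim\gamma\sqrt x$. Also $\lambda_i\sim3\gamma\sqrt x$. The exponent $K-1$ therefore diverges, while the limit of the second ratio tends to $e^{-7(c-1)/18}$.

This agrees with the pattern reported in [10]. At large sizes, where $K=1$, the three distributions agree up to constants. At small sizes the 2-core is much less probable, and the bi-edge-connected component is only slightly less probable. The reason is that large biconnected components can be linked without merging, and each link contributes a factor of order $N$. Components of the 2-core cannot be linked in this way.

Equation (20) also gives the limiting form of the correlation between $S$ and $S_{\rm bi}$ observed in [10]. Whenever $K=1$, it is the parabola
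$$S_{\rm bi}=S\,(1-c+cS).$$

For BA graphs the two lower tails separate much more strongly.

**Theorem 5.** *For BA graphs with any $0<q<1$,*
$$\lim_{x\downarrow0}\limsup_{N\to\infty}\frac1N\ln P(S_{\rm core}\le x)=\ln(1-q).$$
*In contrast, there are constants $A,\kappa>0$ such that, for large $N$,*
$$P(L_{\rm bi}\le A\sqrt N)\ge(1-q)^Ne^{\kappa N}.$$
*In particular, $S_{\rm bi}$ and $S_{\rm core}$ cannot have the same rate function.*

*Proof.* The graph is connected, so its 2-core is connected. Every node that arrives with two edges lies on a cycle. If no such node arrives, the 2-core is the initial triangle. For large $N$ this gives
$$(1-q)^{N-3}\le P(S_{\rm core}\le x)\le P\big(\mathrm{Bin}(N-3,q)\le xN\big),$$
and the first claim follows.

For the second claim we create a hub through which all cycles pass. Fix a node $o$ of the initial triangle, and put $\delta=6^{-10/q}$ and $n=\lfloor\delta N\rfloor$. Require nodes $4,\dots,n$ to attach by a single edge to $o$. During this stage, $o$ holds at least one third of the total degree. The probability of the stage is therefore at least $((1-q)/3)^n$.

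Call a later step *admissible* if it adds one edge, or if it adds two edges of which the first goes to $o$. With $i\ge n$ nodes present, the total degree is at most $4i$. For large $n$, the probability of an admissible step is thus at least
$$1-q+\frac{q(n-1)}{4i}\ge(1-q)\,e^{qn/(10i)}.$$
The product over $n\le i<N$ is at least $(1-q)^{N-n}6^n$.

Let $Q$ be the law of the process in which the first stage is imposed and each later step is conditioned to be admissible. Then every event $\mathcal A$ satisfies
$$P(\mathcal A)\ge(1-q)^N2^n\,Q(\mathcal A).\tag{21}$$

Under $Q$, the components of the graph with $o$ removed never merge. Let $d_a$ be the sum of the degrees, taken in the full graph, over component $a$. Put $d=\sum_ad_a$ and $X=\sum_ad_a^2/d^2$.

A step either creates a component with $d_a=1$, or adds $b\in\{2,3\}$ to one existing $d_a$. In the latter case, given $b$, component $a$ is chosen with probability $d_a/d$. The new value of $X$ then has conditional mean
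$$\frac{X(d^2+2bd)+b^2}{(d+b)^2}\le X+\frac9{d^2}.$$
The same upper bound holds when a component is created. After the first stage $X=O(1/n)$, and $d\ge i-1$ throughout. Summing over the steps gives $\mathbb E_QX=O(1/N)$ at the end.

Since $d\le4N$, Markov's inequality shows that all $d_a$ are $O(\sqrt N)$ with $Q$-probability at least $1/2$. Every biconnected component lies within one of these components together with $o$. The claim now follows from (21). ∎

## 4 Conclusions

For ER graphs we proved the large deviation principle suggested by the simulations of [10], with the explicit rate function (15). Equation (19) goes beyond the rate function and gives the probabilities themselves, for all but countably many relative sizes. For $c>1$, an unusually small largest biconnected component is realized by several macroscopic ones. Their number changes at infinitely many kinks of the rate function.

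The difference between the 2-core and the biconnected component has a different origin in the two ensembles. In ER graphs it is a power of $N$, caused by links between macroscopic biconnected components. In BA graphs it is exponential, because a hub can carry linearly many cycles while all biconnected components stay small.

We have not proved a full large deviation principle for BA graphs, nor determined the ER prefactors at the irregular sizes. Both questions remain open.
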